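\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\wX}{\widehat X}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\rend}{\hfill$\blacktriangleleft$}

\begin{document}

\title[A phase transition for long-range FPP on the torus]{A phase transition for the flooding time and diameter\\ of long-range first-passage percolation on the torus}
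\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give each pair of vertices $x,y$ of the $d$-dimensional torus of volume $n$ an independent exponential transmission time with mean $\|x-y\|^\alpha$. We study the flooding time and the diameter beyond the mean-field regime, for $d<\alpha<2d$, where distances are of order $(\log n)^\Delta$ with $\Delta=1/\log_2(2d/\alpha)$. We show that this regime contains a phase transition at $\alpha=\sqrt2\,d$. Below this value, the flooding time and the diameter have bounded fluctuations, although those of the typical distance diverge. The centred diameter converges to a Gumbel law, and the centred flooding time is asymptotically an independent Gumbel variable plus a tight delay at the source. Above $\sqrt2\,d$, neither quantity is tight under any centring: both fluctuate by at least $(\log n)^{\Delta-2}$.
\end{abstract}

\maketitle

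\section{Introduction and main results}

Three statistics describe the spread of an infection through a finite network: the time to reach a typical vertex, the time to reach all vertices (the \emph{flooding time}), and the largest flooding time over all sources (the \emph{diameter}). On the complete graph with exponential edge-weights, Janson~\cite{Jan} showed that they are asymptotic to one, two and three times $(\log n)/n$, and found the fluctuations of the first two. Bhamidi and van der Hofstad~\cite{BH} found those of the diameter. All three fluctuate on the same scale.

\emph{Long-range first-passage percolation} adds geometry to this model, by multiplying the weight of each edge by the $\alpha$-th power of its length. On $\Z^d$, Chatterjee and Dey~\cite{CD} proved that the growth rate changes at $\alpha=d$, $2d$ and $2d+1$. On the torus, van der Hofstad and Lodewijks~\cite{HL} extended Janson's $1,2,3$ law to all $\alpha<d$. They asked for the fluctuations of the three statistics, and predicted that for $\alpha>d$ all three have the same order. For $\alpha<d$, Dey and Kim~\cite{DK} have since obtained the fluctuations of the typical distance and a central limit theorem for the hopcount. In that range the infection is well approximated by a branching process.

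For $d<\alpha<2d$ this approximation fails, and much less is known. The distance between $\mathbf 0$ and $x$ in $\Z^d$ is $(\log\|x\|)^{\Delta+o(1)}$~\cite{CD}; see \cite{CDK,LLPS} for related bounds in inhomogeneous models. Hallatschek and Fisher~\cite{HF} derived the same exponent from an approximate convolution equation for the size of the infected region. For graph distances in long-range percolation, the exponent $\Delta$ is due to Biskup, for typical pairs~\cite{B1} and for the diameter~\cite{B2}. Biskup and Lin~\cite{BL} and Biskup and Krieger~\cite{BK} found the first-order asymptotics for typical pairs.

\paragraph{\bf Main contributions.} We study the fluctuations of the flooding time and the diameter for $d<\alpha<2d$, and find a further critical point, $\alpha=\sqrt2\,d$, that is invisible to first order. For $\alpha<\sqrt2\,d$ we identify their joint limit law. For $\alpha>\sqrt2\,d$ we prove that their fluctuations diverge at least as a power of $\log n$. Along the way we confirm the prediction of~\cite{HL} in this regime, in the stronger form that the three statistics are asymptotically equal, and we find the order of their excess over the typical distance.

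\subsection{Model}
Fix $d\ge1$, $\alpha\in(d,2d)$ and a $p$-norm $\|\cdot\|$ with $p\in[1,\infty]$. Let $\T_n^d=\Z^d/n^{1/d}\Z^d$, where $n^{1/d}$ is an integer, with the induced distance. On $\T^d_n$, as on $\Z^d$, each pair of distinct vertices $x,y$ has an independent exponential weight $T_{xy}$ of rate $J_{xy}:=\|x-y\|^{-\alpha}$. The transmission time $X_{u,v}$ is the least total weight of a path from $u$ to $v$. On the torus we set
\[
F_n:=\max_{v}X_{\mathbf 0,v},\qquad D_n:=\max_{u,v}X_{u,v}.
\]

\noindent\textbf{Notation.} We write
\[
\rho:=\frac d\alpha\in(\tfrac12,1),\quad \eta:=\log_2(2\rho),\quad \Delta:=\frac1\eta,\quad \sigma_n:=(\log n)^{\Delta-1},\quad R:=\sum_{x\in\Z^d\setminus\{\mathbf 0\}}\|x\|^{-\alpha}.
\]
Note that $2<R<\infty$, and that $\Delta<2$ exactly when $\alpha<\sqrt2\,d$. Let $B_v(t):=\{x\colon X_{v,x}\le t\}$ and $N_v(t):=|B_v(t)|$. Volumes are zero at negative times, and $f*g(t):=\int f(s)g(t-s)\dd s$. Our centring constants are expressed through the mean volume \emph{on $\Z^d$}:
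\[
M(t):=\E[N_{\mathbf 0}(t)],\qquad W:=M*M,\qquad t_n(\lambda):=W^{-1}(\lambda n^{\alpha/d}).
\]
Constants $c,C>0$ depend only on the model and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We abbreviate `with probability tending to one' to whp. A Gumbel variable has distribution function $\exp(-\e^{-y})$.

\subsection{Main results}

\begin{theorem}[Phase transition at $\alpha=\sqrt2\,d$]\label{thm:main}\leavevmode

\textup{(a)} Let $d<\alpha<\sqrt2\,d$. There are deterministic sequences $a_n,b_n$ and a tight sequence of random variables $\xi_n$, determined by the weights within distance $o(n^{1/d})$ of $\mathbf 0$, such that
\begin{equation}\label{eq:limit}
\big(R(F_n-a_n-\xi_n),\,R(D_n-b_n)\big)\overset d\longrightarrow(\Lambda_1,\Lambda_2),
\end{equation}
where $\Lambda_1,\Lambda_2$ are independent Gumbel variables. The left-hand side is asymptotically independent of $\xi_n$. Moreover,
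\begin{equation}\label{eq:centre}
a_n=t_n(\sigma_n)+\frac{\log n}{R}+O(\sigma_n),\qquad b_n=a_n+\frac{\log n+(\Delta-1)\log\log n}{R}+O(1).
\end{equation}

\textup{(b)} Let $\sqrt2\,d\le\alpha<2d$, and let $Y_n$ be either $F_n$ or $D_n$. Then $|Y_n-t_n(\log n)|\le C\sigma_n$ whp, and for every $\eps>0$,
\begin{equation}\label{eq:anti}
\limsup_{n\to\infty}\,\sup_{t}\P\big(t\le Y_n<t+\eps(\log n)^{\Delta-2}\big)\le C\eps.
\end{equation}
In particular, for $\alpha>\sqrt2\,d$ no deterministic centring makes $Y_n$ tight.
\end{theorem}

The next result, which is a step in the proof, explains the centring and allows a comparison with typical pairs.

\begin{theorem}[Typical distances]\label{thm:typ}
Let $d<\alpha<2d$. There is a positive continuous function $\phi$ on $(1,\infty)$, with $\phi(r^{2\rho})=\phi(r)$, such that
\begin{equation}\label{eq:tn}
t_n(1)=\phi(n)(\log n)^\Delta+O(\sigma_n\log\log n),\qquad t_n(\lambda')-t_n(\lambda)\asymp\sigma_n\log(\lambda'/\lambda)
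\end{equation}
whenever $\lambda<\lambda'$ are both $n^{o(1)}$. If $\|u-v\|=n^{1/d-o(1)}$, then $W(X_{u,v})/\|u-v\|^\alpha$ converges in distribution to a rate-one exponential variable. In particular, $X_{u,v}$ fluctuates on the scale $\sigma_n$.
\end{theorem}

\begin{remark}[What remains of the $1,2,3$ law]
Let $U,V$ be uniform vertices. All of $X_{U,V}$, $F_n$ and $D_n$ are asymptotic to $\phi(n)(\log n)^\Delta$. For $\alpha<\sqrt2\,d$, the flooding time and the diameter exceed $X_{U,V}$ by asymptotically one and two times $(\log n)/R$. For $\alpha\ge\sqrt2\,d$, both excesses are of order $\sigma_n\log\log n$, and their ratio tends to one in probability.\rend
\end{remark}

\begin{remark}[Interpretation of the transition]
A vertex can be late for two reasons. It can be a \emph{trap}, with all its edges heavier than $w$, which has probability about $\e^{-Rw}$. Or the long edges that normally lead to its neighbourhood can be missing. The second mechanism has a doubly exponential tail on the scale $\sigma_n$, so at probabilities polynomially small in $n$ its hazard rate is of order $(\log n)/\sigma_n$. The extremes are governed by the smaller of the two hazard rates, and the rates cross at $\Delta=2$.\rend
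\end{remark}

\subsection{Discussion and open problems}

\paragraph{\bf The proof.} Section~\ref{sec:growth} analyses the growth on $\Z^d$. Its main result is that a ball is never more than a random lag behind its \emph{mean} volume, and that after the first jump this lag has a strictly lighter tail than a trap. Section~\ref{sec:torus} proves Theorem~\ref{thm:typ} and an upper bound for all distances on the torus. Sections~\ref{sec:below} and~\ref{sec:above} prove the two parts of Theorem~\ref{thm:main}.

Several ideas come from earlier work. Cutting a path at a long edge is the method of \cite{B1,B2,CD,Tra}. The relation $M\asymp W^\rho$ in Proposition~\ref{prop:reg} is a rigorous form of the equation in~\cite{HF}, and log-log-periodic prefactors such as $\phi$ first appeared in~\cite{BL,BK}. Lemma~\ref{lem:conc} is inspired by Aldous's martingale argument for increasing set-valued processes~\cite{Ald}. The role of traps, and the use of the memoryless property to treat them, go back to~\cite{Jan,BH}. Deducing fluctuations from a coupling, as in Section~\ref{sec:age}, is in the spirit of~\cite{Cha}.

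\paragraph{\bf Comparison to the complete graph.} There, the diameter is attained by two of the deepest traps, and the limit is a maximum over pairs of points of a Poisson process~\cite{BH}. Here it is attained by shallower traps that are badly connected to each other. Their total depth can be shared between them over a range of order $\sigma_n$. This produces both the Gumbel limit and the term $(\Delta-1)\log\log n$ in~\eqref{eq:centre}.

\paragraph{\bf Open problems.} For $\alpha\ge\sqrt2\,d$ we obtain no limit law, and we only place the fluctuations between $(\log n)^{\Delta-2}$ and $(\log n)^{\Delta-1}$. We expect the lower bound to be sharp. In particular, tightness at $\alpha=\sqrt2\,d$ is open. The obstacle is that, above the transition, late vertices appear to form clusters on many scales. It would also be interesting to know whether the fluctuations of the hopcount change at the same value of $\alpha$.

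\section{Growth of the exploration process}\label{sec:growth}

In this section we work on $\Z^d$, and indicate which estimates also hold on the torus.

\subsection{The exploration process}
For a finite set $A$, the process $B_A(t):=\bigcup_{v\in A}B_v(t)$ is a Markov chain, in which a vacant vertex $x$ joins the current set $B$ at rate $\sum_{y\in B}J_{xy}$. It can also be built from \emph{clocks}: each edge rings at the times of a Poisson process of rate $J_{xy}$, and the infection crosses it when it rings. In this construction, the set of vertices from which $x$ can be reached using the rings in $[t-s,t]$, as a process in $s$, has the law of $(B_x(s))_{s\le t}$. We call it the \emph{backward ball} of $x$ from time $t$. The same holds on any subgraph.

Let $h(A,t):=\E|B_A(t)|$. The total jump rate is at most $R|B|$, so all moments of $|B_A(t)|$ are finite, and
\begin{equation}\label{eq:yule}
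\partial_th(A,t)\le Rh(A,t),\qquad M(t+s)\le\e^{Rs}M(t).
\end{equation}
The projection to $\T_n^d$ of the process on $\Z^d$ gains each vertex at least at the torus rate. Hence $\E[N_v(t)]\le M(t)$ on the torus. The next two lemmas hold on both spaces.

\begin{lemma}[Concentration of volumes]\label{lem:conc}
We have $\operatorname{Var}|B_A(t)|\le RtM(t)h(A,t)$ and, for $x>0$,
\[
\P\big(\big||B_A(t)|-h(A,t)\big|\ge x\big)\le2\exp\Big(-\frac{cx^2}{(1+t)M(t)(h(A,t)+x)}\Big).
\]
\end{lemma}

\begin{proof}
Consider the martingale $Y_s:=h(B_A(s),t-s)$. Since $B_{A\cup\{y\}}=B_A\cup B_y$, its jumps lie in $[0,M(t)]$. By the backward equation and~\eqref{eq:yule}, the sum of the possible jumps weighted by their rates is at most $RY_s$. Thus $\langle Y\rangle_s\le RM(t)\int_0^sY_r\dd r$, and taking expectations gives the variance bound. Until $|Y_s-Y_0|$ first reaches $x$ we have $\langle Y\rangle_s\le v:=RtM(t)(Y_0+x)$. Now apply Freedman's inequality in continuous time~\cite{vdG}: if the jumps are bounded by $a$, then $\P(\exists s\colon|Y_s-Y_0|\ge x,\langle Y\rangle_s\le v)\le2\exp(-x^2/(2v+2ax))$.
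\end{proof}

From now on, paths are self-avoiding. Put $H:=\e^2R$, $\psi:=\log M$, and
\[
\psi_j(t):=\max\{\psi(s_1)+\dots+\psi(s_j)\colon s_i\ge0,\ s_1+\dots+s_j=t\}.
\]

\begin{lemma}[Path counting]\label{lem:paths}
\textup{(a)} The expected number of paths from $\mathbf 0$ with weight at most $t$ and at least $Ht$ edges is at most $2\e^{-t}$.

\textup{(b)} Let $p_j(x)$ be the probability that some path from $\mathbf 0$ to $x$ of weight at most $t$ has at least $j$ edges of length at least $L\ge1$. Then both $\sum_xp_j(x)$ and $L^d\max_xp_j(x)$ are at most $C_j(2+t)^{2j+1}L^{j(d-\alpha)}\e^{\psi_{j+1}(t)}$.
\end{lemma}

\begin{proof}
The expected number of paths with $k$ edges and weight at most $t$ is at most $(Rt)^k/k!$, which is at most $\e^{-k}$ for $k\ge Ht$. This gives (a).

For (b), cut the path at $j$ long edges and round up the weights of the $j+1$ pieces. There are at most $(2+t)^{j+1}$ choices for the rounded weights. The pieces and the long edges are edge-disjoint, so by the van den Berg--Kesten inequality~\cite{vdBK,AGH} the probability that all are present is at most the product of their probabilities. Sum over the endpoints. Each long edge gives a factor $CtL^{d-\alpha}$, and by~\eqref{eq:yule} the pieces together give $C_j\e^{\psi_{j+1}(t)}$. For fixed $x$, bound the probability of the last long edge by $tL^{-\alpha}$ and sum from both ends of the path.
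\end{proof}

\subsection{Growth rate of the mean volume}

\begin{proposition}[Mean volume up to polynomial factors]\label{prop:Phi}
There is a continuous concave function $\Phi$ on $[0,\infty)$ with $\Phi(2t)=2\rho\Phi(t)$ and $\Phi(t)\asymp t^\eta$, such that $\psi(t)=\Phi(t)+O(\log(2+t))$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:rec}
\psi(t)=\rho\psi_2(t)+O(\log(2+t)).
\end{equation}
Lemma~\ref{lem:paths} gives $M(t)\le2+C(1+tL)^d+C(2+t)^3L^{d-\alpha}\e^{\psi_2(t)}$. The choice $L^\alpha=\e^{\psi_2(t)}$ proves the upper bound.

For the lower bound we use clocks. The ball of $\mathbf 0$ at time $s$, and the backward ball of $x$ of duration $s'$ from time $s+s'+1$, are distributed as $B$ and $x+B'$, where $B,B'$ are independent balls around $\mathbf 0$. Given $B,B'$, put $L^\alpha=|B||B'|$ and
\[
z_x:=\sum_{y\in B,\ y'\in x+B'}J_{yy'}\mathbf 1\{\|y-y'\|\ge L\}\le1.
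\]
The two sets intersect, or are joined in the remaining unit of time, with probability at least $z_x/2$. As $\sum_xz_x\ge c(|B||B'|)^\rho$, we get $M(s+s'+1)\ge c\,\E[N_{\mathbf 0}(s)^\rho]\,\E[N_{\mathbf 0}(s')^\rho]$. By H\"older's inequality and Lemma~\ref{lem:conc}, $\E[N_{\mathbf 0}(s)^\rho]\ge M(s)^\rho/(1+Rs)$. With~\eqref{eq:yule}, this proves~\eqref{eq:rec}.

Let $\hat\psi$ be the least concave majorant of $\psi$, which is finite by~\eqref{eq:yule}. By~\eqref{eq:rec},
\[
\psi(2t)\le2\rho\hat\psi(t)+C\log(2+t),\qquad2\rho\psi(t)\le\hat\psi(2t)+C\log(2+t).
\]
The right-hand sides are concave, so we may replace $\psi$ by $\hat\psi$ on the left. Hence $\Phi(t):=\lim_k(2\rho)^{-k}\hat\psi(2^kt)$ exists, is concave, has the stated scaling, and equals $\hat\psi(t)+O(\log(2+t))$.

As $\psi$ is continuous, unbounded and $o(t)$, the point $t/2$ lies in a possibly degenerate compact interval on which $\hat\psi$ is affine and at whose endpoints $\hat\psi=\psi$. Let $s$ be the endpoint nearer to $t/2$, so that $t-s$ is in the interval as well. Then
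\[
\psi(t)\ge\rho\big(\psi(s)+\psi(t-s)\big)-C\log(2+t)\ge\hat\psi(t)-\rho\,(\hat\psi-\psi)(t-s)-C\log(2+t).
\]
Since $\rho<1$, it follows that $\sup_{[0,t]}(\hat\psi-\psi)\le C\log(2+t)$.

Finally, Chatterjee and Dey~\cite{CD} proved that $\log X_{\mathbf 0,x}/\log\log\|x\|\to\Delta$ in probability. (They use the $1$-norm; changing the norm changes all weights by bounded factors.) So $M$ grows faster than any polynomial and $\Phi\not\equiv0$. Scaling then gives $\Phi(t)\asymp t^\eta$.
\end{proof}

By concavity and scaling, the one-sided derivatives of $\Phi$ at $t$ are $\asymp t^{\eta-1}$. They are multiplied by $\rho$ when $t$ doubles, so $\Phi$ is not affine on any interval $[s,3s]$. By compactness and scaling we can therefore fix $\delta\in(0,1/10)$ such that, for all $t>0$ and $s\in[0,t/4]$,
\begin{equation}\label{eq:gaps}
\begin{gathered}
\Phi(4t/5)\le(1-10\delta)\Phi(t),\qquad\Phi(s)+\Phi(t-s)\le(1/\rho-10\delta)\Phi(t),\\
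3\Phi(t/3)\le4\Phi(t/2)-(1+10\delta)\Phi(t)=(2/\rho-1-10\delta)\Phi(t).
\end{gathered}
\end{equation}
Taking $s=0$ shows that $1/\rho\ge1+10\delta$. Define an inner radius, an outer radius and a truncated volume by
\[
\ell_t^d:=\e^{(1-\delta)\Phi(t)},\qquad L_t^d:=\e^{(1+\delta)\Phi(t)},\qquad M_t(s):=M(s\wedge\tfrac34t)\mathbf 1\{s\ge t/4\}.
\]
For large $t$ we have $L_{4t/5}\le\ell_t/4$, and
\begin{equation}\label{eq:ends}
W(t)=\e^{\Phi(t)/\rho+O(\log t)},\qquad\int_{s\notin[t/4,3t/4]}M(s)M(t-s)\dd s\le\e^{-9\delta\Phi(t)}W(t).
\end{equation}

\subsection{Connections through a single bridge}
Let $S_v(\ell):=\{x\colon\|x-v\|\le\ell\}$. An edge is \emph{$\ell$-local around $v$} if it lies in $S_v(\ell)$ and has length at most $\ell/2$. Let $X^\ell_{v,x}$ be the transmission time using only these edges, let $\cF_v$ be the $\sigma$-field generated by their weights, and put $N_v^\ell(t):=|\{x\ne v\colon X^\ell_{v,x}\le t\}|$. For $\|u-v\|>3\ell$, define
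\[
\wX_{u,v}:=\min\big\{X^\ell_{u,x}+T_{xz}+X^\ell_{v,z}\colon x\in S_u(\ell)\setminus\{u\},\ z\in S_v(\ell)\setminus\{v\}\big\}\ge X_{u,v}.
\]
We call the edges $xz$ \emph{bridges}. The function
\[
Q_{u,v}(t):=N_u^\ell*N^\ell_v(t)=\sum_{x,z}(t-X^\ell_{u,x}-X^\ell_{v,z})_+
\]
is convex and has mean at most $W(t)$. By independence of the bridges,
\begin{equation}\label{eq:bridge}
\exp\Big(-\frac{Q_{u,v}(t)}{(\|u-v\|-2\ell)^\alpha}\Big)\le\P(\wX_{u,v}>t\mid\cF_u,\cF_v)\le\exp\Big(-\frac{Q_{u,v}(t)}{(\|u-v\|+2\ell)^\alpha}\Big).
\end{equation}

Call an edge long if its length is at least $\ell/(Ht)$. Let $\mathcal E_{u,v}(t)$ be the event that some path from $u$ to $v$ of weight at most $t$ has at least $Ht$ edges, or has two long edges, or starts or ends with a long edge. Off this event, $X_{u,v}\le t$ implies $X_{u,v}=\wX_{u,v}$.

\begin{lemma}[Exceptional paths]\label{lem:exc}
If $t\to\infty$ and $\ell^d=\e^{(1-\delta+o(1))\Phi(t)}$, then eventually $\P(\mathcal E_{u,v}(t))\le\e^{-\delta\Phi(t)}$ and $\sum_v\P(\mathcal E_{u,v}(t))\le\e^{(1-\delta)\Phi(t)}$, on $\Z^d$ and on the torus.
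\end{lemma}

\begin{proof}
Paths with many edges contribute at most $2\e^{-t}$. Up to powers of $t$, the other two kinds contribute at most $\ell^{2(d-\alpha)}\e^{3\Phi(t/3)}$ and $\ell^{d-\alpha}M(t)$ to the sum, and $\ell^{-d}$ times as much to a single term, by Lemma~\ref{lem:paths} and its proof. By~\eqref{eq:gaps}, both expressions are at most $\e^{(1-7\delta)\Phi(t)}$.
\end{proof}

Let $\kappa:=\int_{\R^d}(1-\exp(-\|x\|^{-\alpha}))\dd x$. Comparing the terms with $\|x\|\ge t^3\ell$ to an integral shows that, uniformly in $q\ge0$, $\ell\ge1$ and $L\in[t^3\ell,\infty]$,
\begin{equation}\label{eq:riemann}
\sum_{3\ell<\|x\|\le L}\big(1-\e^{-q(\|x\|\pm2\ell)^{-\alpha}}\big)=(1+O(t^{-3}))\kappa q^\rho+O(t^{3d}\ell^d+qL^{d-\alpha}).
\end{equation}
Take $\ell=\ell_t$. By Lemma~\ref{lem:exc}, \eqref{eq:bridge} and~\eqref{eq:riemann}, $M(t)\le(1+O(t^{-3}))\kappa\E[Q_{\mathbf 0,x}(t)^\rho]$. We average over one of the two balls using Jensen's inequality, and then truncate using~\eqref{eq:ends} and the subadditivity of $q\mapsto q^\rho$. This yields
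\begin{equation}\label{eq:sub}
M(t)\le(1+O(t^{-3}))\,\kappa\,\E\big[(M_t*N_{\mathbf 0}^{\ell_t}(t))^\rho\big].
\end{equation}

\subsection{The lag behind the mean}
Fix a large time $\tau$ and put $\ell=\ell_\tau$. Let $m_v$ be the least weight of an edge at $v$ of length at most $\ell/2$. The \emph{lag} $K_v$ is the least $K\ge0$ such that
\begin{equation}\label{eq:lag}
N_v^\ell(m_v+K+s)\ge M(s)\qquad\text{for all }s\in[0,4\tau/5].
\end{equation}
By the memoryless property, $m_v$ is independent of $(X^\ell_{v,x}-m_v)_{x\ne v}$, and hence of $K_v$.

\begin{proposition}[The lag is lighter than a trap]\label{prop:lag}
There is $R'>R$ such that $\E[\e^{R'K_v}]\le C$ for all large $\tau$.
\end{proposition}

\begin{proof}
The claim concerns only the law of the local growth process, so we may use clocks.

\emph{Step 1: growth from a full ball.} Let $t_0$ be a large constant. Let $O^L(s)$ be the number of vertices occupied at time $s$ when we start from $S_{\mathbf 0}(L_{t_0}\wedge L)$ and use only $L$-local edges around $\mathbf 0$. It increases with $L$. For integers $i$ with $s_i:=M^{-1}(i)\ge t_0/5$, set
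\[
\mathcal G_i:=\big\{O^{L_{s_i}}(s_i+1-1/s_i)\ge i+2\big\}.
\]
This event is certain when $s_i\le t_0$. We claim that for $t:=s_i>t_0$,
\begin{equation}\label{eq:fail}
\P(\mathcal G_i\text{ is the first of these events to fail})\le\exp(-i^{\delta/2}).
\end{equation}

Condition on the clocks inside $S_{\mathbf 0}(\ell_t)$. They determine the events $\mathcal G_j$ with $s_j\le3t/4$, and we may assume that these hold. Taking $j=\lfloor M(s)\rfloor$ shows that $O^{\ell_t}(s+1-4/(3t))\ge M_t(s)$ for all $s$.

Put $t':=t+1-1/t$. For $3\ell_t<\|x\|\le L_t/4$, let $I_x$ indicate that some bridge rings between the $\ell_t$-local forward process and the $\ell_t$-local backward ball of $x$ from time $t'$. If $I_x=1$, then $x$ is counted by $O^{L_t}(t')$. Given the backward ball, the number of such rings is Poisson, with mean at least $(\|x\|+2\ell_t)^{-\alpha}$ times
\[
M_t*N_x^{\ell_t}\big(t+\tfrac1{3t}\big)\ge\big(1+\tfrac1{3t^2}\big)\,M_t*N_x^{\ell_t}(t).
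\]
Here we used that a convolution of increasing functions is convex and vanishes at zero. The gain of order $t^{-2}$ beats all the errors in~\eqref{eq:riemann} and~\eqref{eq:sub}, because $\ell_t^d$ and $W(t)L_t^{d-\alpha}$ are at most $M(t)^{1-c}$. So $\sum_xI_x$ has conditional mean $\nu\ge(1+ct^{-2})M(t)$.

The indicators split into $\chi\le C\ell_t^d$ classes of independent variables. H\"older's inequality over the classes gives $\E\exp(-\theta\sum_xI_x/\chi)\le\exp(-\nu(1-\e^{-\theta})/\chi)$, and hence $\P(\sum_xI_x\le(1-\theta)\nu)\le\exp(-\theta^2\nu/(2\chi))$. Taking $\theta$ a small multiple of $t^{-2}$ proves~\eqref{eq:fail}.

\emph{Step 2: restarting.} As $R>2$, we can fix $r$ and $R'$ with
\[
R<R'<R'':=2\sum_{0<\|z\|\le r}\|z\|^{-\alpha}-2.
\]
If $\mathcal G_i$ is the first event to fail, this is known at time $s_i+1$. We then start again from the full ball, using the later rings. Since $s_i=O((\log i)^\Delta)$, we can fix $t_0$ so large that $\sum_{i\colon s_i>t_0}\exp(R'(s_i+1)-i^{\delta/2})\le1/2$. The total time $\Theta$ spent on failed attempts then satisfies $\E[\e^{R'\Theta}]\le2$. At time $\Theta+1+s$, for every $s\le4\tau/5$, at least $M(s)+1$ vertices have been occupied through $\ell/4$-local edges.

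\emph{Step 3: filling a ball.} At time $m_v$ two vertices are occupied, both in $S_v(\ell/2)$. Let $B$ be finite with $|B|\ge2$ and let $z\neq\mathbf 0$. There is a $y\in B$ with $y+z\notin B$. There are at least two, unless $B$ is an arithmetic progression with step $z$, which happens for at most two values of $z$. So, using only edges of length at most $r$, the process jumps at rate at least $R''$. For fixed $k$, the time to reach $k$ vertices thus has a bounded exponential moment of order $R'$.

Among $k$ vertices we can choose at least $ck/L_{t_0}^d$ whose balls of radius $L_{t_0}$ are disjoint. In each unit of time, each of these balls is filled from its centre, independently, with probability at least $c(t_0)>0$. For $k$ large, the time until one is full also has a bounded exponential moment of order $R'$. Its centre is within $\ell/2+kr$ of $v$, so we can apply Step~2 around it. Combining the stages by the strong Markov property completes the proof.
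\end{proof}

\subsection{Regularity of the mean volume}

\begin{proposition}[Local growth rate]\label{prop:reg}
For large $t$ we have $M(t)\asymp W(t)^\rho$ and $W'(t)/W(t)\asymp t^{\eta-1}$. Moreover, for $0\le y\le t$,
\begin{equation}\label{eq:lip}
cyt^{\eta-1}-C\le\psi(t+y)-\psi(t)\le Cyt^{\eta-1}+C.
\end{equation}
\end{proposition}

\begin{proof}
The bound $M\le CW^\rho$ follows from~\eqref{eq:sub}. Conversely, take $\ell=\ell_t$. By Proposition~\ref{prop:lag} and~\eqref{eq:ends}, $Q_{\mathbf 0,x}(t+C)\ge W(t)/2$ with probability at least $1/2$. Then \eqref{eq:bridge}, \eqref{eq:riemann} and~\eqref{eq:yule} give $M\ge cW^\rho$.

For $y\ge t^{1-\eta}(\log t)^2$, \eqref{eq:lip} follows from Proposition~\ref{prop:Phi}. For smaller $y$ we use a contraction. Write $\nabla f(t):=f(t+y)-f(t)$ and
\[
I(t):=\{s\in[0,t]\colon\Phi(s)+\Phi(t-s)\ge2\Phi(t/2)-t^{\eta/2}\}\subseteq[t/4,3t/4].
\]
Whenever $0\le y\le t^{1-3\eta/4}$, Proposition~\ref{prop:Phi} and~\eqref{eq:gaps} show that $W(t+y)\asymp\int_{I(t)}M(s+y)M(t-s)\dd s$. Since $M\asymp W^\rho$,
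\[
\rho\min_{I(t)}\nabla\psi-C\le\nabla\psi(t)\le\rho\max_{I(t)}\nabla\psi+C.
\]
Iterate either inequality $k:=\lceil\sqrt{\log t}\rceil$ times, which is allowed as $4^k=t^{o(1)}$. We obtain points $r_0=t$ and $r_{j+1}\in I(r_j)$, and the bound
\[
\rho^k\nabla\psi(r_k)+O(1)=\rho^k\nabla\Phi(r_k)+O(1),\qquad\text{where}\quad\rho^k\nabla\Phi(r_k)\asymp y(2^kr_k)^{\eta-1}.
\]
It remains to check that $2^kr_k\in[t/3,3t]$. Let $\Gamma\ge0$ be the difference between a tangent line to $\Phi$ at $t$ and $\Phi$. By scaling and the definition of $I(r_j)$,
\[
\Gamma(2^{j+1}r_{j+1})+\Gamma(2^{j+1}(r_j-r_{j+1}))\le2\Gamma(2^jr_j)+2^{j+1}t^{\eta/2}.
\]
So $\Gamma(2^kr_k)\le k2^kt^{\eta/2}=o(t^\eta)$. If $2^kr_k\notin[t/3,3t]$, then by convexity $\Gamma=o(t^\eta)$ on $[t/3,t]$ or on $[t,3t]$, contradicting the last line of~\eqref{eq:gaps}. This proves~\eqref{eq:lip}.

The same bounds hold for $\log W$. Since $W$ is convex, $(W(t)-W(t-y))/y\le W'(t)\le W(t+y)/y$. Taking $y$ a large multiple of $t^{1-\eta}$ gives the claim about $W'$.
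\end{proof}

\section{Distances on the torus}\label{sec:torus}

For the rest of the paper we work on $\T_n^d$, and set
\[
\tau:=\Phi^{-1}(\log n),\qquad\ell:=\ell_\tau=n^{(1-\delta)/d},\qquad\sigma:=\sigma_n\asymp\tau^{1-\eta}.
\]
Balls of radius $\ell$ look the same as in $\Z^d$. The variable $m_v$ is exponential with rate $\bar R=R-O(n^{-c})$. By Proposition~\ref{prop:lag}, the total delay $\Theta_v:=m_v+K_v$ satisfies
\begin{equation}\label{eq:delay}
\P(\Theta_v>x)\le C\e^{-\bar Rx}.
\end{equation}
Let $\bar W$ be the convolution of $M(\cdot\wedge4\tau/5)$ with itself. It is convex, and by \eqref{eq:lag} and~\eqref{eq:ends},
\begin{equation}\label{eq:Wbar}
N_u^\ell*N_v^\ell(t)\ge\bar W(t-\Theta_u-\Theta_v)\ \text{ for all }t,\qquad(1-n^{-c})W\le\bar W\le W\ \text{ on }[0,1.05\tau].
\end{equation}

\subsection{Typical distances}

\begin{proof}[Proof of Theorem~\ref{thm:typ}]
Put $\phi(r):=\Phi^{-1}(\log r)/(\log r)^\Delta$. Then \eqref{eq:tn} follows from \eqref{eq:ends} and Proposition~\ref{prop:reg}. Fix $y>0$ and let $t:=W^{-1}(y\|u-v\|^\alpha)\sim\tau$. By \eqref{eq:delay}, \eqref{eq:Wbar} and Proposition~\ref{prop:reg}, $Q_{u,v}(t)\ge(1-o(1))W(t)$ whp. Since also $\E[Q_{u,v}(t)]\le W(t)$,
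\begin{equation}\label{eq:L1}
Q_{u,v}(t)/W(t)\to1\quad\text{in }L^1,
\end{equation}
and this holds for any $t\sim\tau$. Now \eqref{eq:bridge} and Lemma~\ref{lem:exc} give $\P(X_{u,v}>t)\to\e^{-y}$.
\end{proof}

\subsection{An upper bound for all pairs}
We call an event \emph{very likely} if it fails with probability $O(n^{-3})$. Let $J^*_{xz}:=(\|x-z\|\vee\ell)^{-\alpha}$ and
\[
\zeta_{u,v}(t):=\sum_{x,z}J^*_{xz}(t-X_{u,x}-X_{z,v})_+.
\]

\begin{lemma}[Uniform bounds]\label{lem:all}
There is a constant $j_0$ such that the following are very likely.

\textup{(a)} Every path of weight at most $2\tau$ has at most $2H\tau$ edges, of which at most $j_0$ have length at least $\ell/\tau^2$.

\textup{(b)} For all $u,v$ and all integers $t\le2\tau$ with $t<X_{u,v}$, we have $\zeta_{u,v}(t)\le C\log n$.

\textup{(c)} For all $u,v$, we have $\Theta_v\le C\log n$ and
\[
X_{u,v}\le\Theta_u+\Theta_v+2+W^{-1}\big(C(\|u-v\|+2\ell)^\alpha\log n\big).
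\]
\end{lemma}

\begin{proof}
For fixed $j$, $\psi_{j+1}(2\tau)\le(j+1)\Phi(2\tau/(j+1))+O(\log\tau)\le Cj^{1-\eta}\log n$ for large $n$. By Lemma~\ref{lem:paths}, (a) thus fails with probability at most $2n\e^{-2\tau}+n^{1-cj_0+Cj_0^{1-\eta}}$.

For (b), write $T_{xz}=T'_{xz}\wedge T''_{xz}$ with independent exponentials of rates $J_{xz}-J^*_{xz}/2$ and $J^*_{xz}/2$. Let $\zeta'\le\zeta:=\zeta_{u,v}(t)$ be the same sum computed from $T'$. If $X_{u,v}>t$, then the terms of $\zeta'$ with $x=z$ vanish, and no single $T''$-edge completes a $T'$-connection of weight at most $t$. Hence $\P(X_{u,v}>t\mid T')\le\e^{-\zeta'/4}$.

Given $T$, the events $\{T_{xz}=T''_{xz}\}$ are independent. Each has probability at most $1/2$, and at most $\tau^{-2}$ if the edge is shorter than $\ell/\tau^2$. So on the event in (a), the two geodesics that define a given term of $\zeta$ keep their weights under $T'$ with probability at least $c$. Thus $\E[\zeta'\mid T]\ge c\zeta$, and $\P(\zeta'\ge c\zeta/2\mid T)\ge c/2$. It follows that
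\[
\P(\text{(a) holds},\ X_{u,v}>t,\ \zeta\ge x)\le C\e^{-cx},
\]
and a union bound proves (b).

Part (c) follows from \eqref{eq:delay} and (b), since $\zeta_{u,v}(t)\ge(\|u-v\|+2\ell)^{-\alpha}\bar W(t-\Theta_u-\Theta_v)$ by~\eqref{eq:Wbar}.
\end{proof}

\section{Limit laws below the transition}\label{sec:below}

In this section $\alpha<\sqrt2\,d$, so that $\sigma\log\log n=o(\log n)$. We first study the transmission time with the two initial waits removed. We then reduce the problem to traps, and finish with a Poisson approximation.

\subsection{The reduced transmission time}
Call $u,v$ \emph{far} if $\|u-v\|\ge\tau^2\ell$, and \emph{near} otherwise. For far $u,v$, set
\[
X'_{u,v}:=\wX_{u,v}-m_u-m_v,\qquad\beta_v:=\bar Rm_v,\qquad\gamma_v:=\bar RK_v.
\]
Then $\beta_u,\beta_v$ are independent rate-one exponentials, independent of $(X'_{u,v},\gamma_u,\gamma_v)$. With sums running over the $v$ that are far from $u$, define
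\[
\mu_n:=\frac1n\sum_v\E\big[\e^{\bar RX'_{u,v}}\big],\qquad G_{u,v}:=\bar RX'_{u,v}-\log\mu_n,\qquad\Xi_u:=\frac1n\sum_v\E[\e^{G_{u,v}}\mid\cF_u].
\]
The formula $\tE[f]:=n^{-1}\sum_v\E[\e^{G_{u,v}}f_{u,v}]$ defines a tilted probability measure $\tP$. We put $g_n:=\tE[G_+]$.

\begin{lemma}[The tilted measure]\label{lem:tilt}\leavevmode

\textup{(a)} $\Xi_u\le C\e^{\gamma_u}$ and $\E|\log\Xi_u|\le C$. In particular, $\tE[\gamma_u+\gamma_v]\le C$.

\textup{(b)} $\log\mu_n=\bar Rt_n(\sigma)+O(\sigma)$, $\ \tE[\e^{cG}]\le\e^{C\sigma}$ and $g_n\asymp\sigma$.
\end{lemma}

\begin{proof}
For a function $q\ge0$, let
\[
\mathcal I(q):=\frac1n\sum_v\int_\R\bar R\exp\big(\bar Rs-(\|u-v\|-2\ell)^{-\alpha}q(s)\big)\dd s.
\]
This is decreasing and log-convex in $q$, and $\mathcal I(q(\cdot+1))=\e^{-\bar R}\mathcal I(q)$. Restricting the integral to $s\le t_n(\sigma)$ gives
\begin{equation}\label{eq:IW}
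\log\mathcal I(W)\ge\bar Rt_n(\sigma)-C\sigma.
\end{equation}

(a) Let $Q'(s):=Q_{u,v}(s+m_u+m_v)$. This convex function is independent of $m_u,m_v$, and $\E[m_u+m_v]\le1$. By Jensen's inequality, $\E[Q'(s)]\le\E[Q_{u,v}(s+1)]\le W(s+1)$. By \eqref{eq:bridge} and two more uses of Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\log(\mu_n\Xi_u)\ge\E\log\mathcal I(\E[Q'\mid\cF_u])\ge\log\mathcal I(W)-\bar R.
\end{equation}
In the other direction, \eqref{eq:bridge} and~\eqref{eq:Wbar} give
\begin{equation}\label{eq:tail}
\P(X'_{u,v}>s+K_u+K_v\mid\cF_u,\cF_v)\le\exp\big(-(\|u-v\|+2\ell)^{-\alpha}\bar W(s)\big).
\end{equation}
For $s\le1.05\tau$ we have $(\|u-v\|+2\ell)^{-\alpha}\bar W(s)\ge(\|u-v\|-2\ell)^{-\alpha}W(s-1)$. Indeed, convexity gives $W(s-1)\le(1-c/\tau)W(s)$, while the other factors are $1+O(\tau^{-2})$. For $s>1.05\tau$, convexity shows that the right-hand side of \eqref{eq:tail} is at most $\exp(-n^cs)$. Integrating, and averaging over $K_v$ by Proposition~\ref{prop:lag}, we get $\mu_n\Xi_u\le C\e^{\gamma_u}\mathcal I(W)$.

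As $\E[\Xi_u]=1$, this bound and \eqref{eq:jensen} imply $\mu_n\asymp\mathcal I(W)$. The two estimates on $\Xi_u$ follow. By symmetry, $\tE[\gamma_v]=\tE[\gamma_u]=\E[\gamma_u\Xi_u]\le C$.

(b) Let $s_*:=t_n(C_1\sigma)=t_n(\sigma)+O(\sigma)$. By Proposition~\ref{prop:reg} and convexity, if $C_1$ is large then $(\|u-v\|+2\ell)^{-\alpha}\bar W$ has slope at least $2R'$ beyond $s_*$. So \eqref{eq:tail} and Proposition~\ref{prop:lag} give $\E[\exp(R'X'_{u,v})]\le C\e^{R's_*}$. With \eqref{eq:IW}, this proves the first two claims, and Jensen's inequality then gives $g_n\le C\sigma$.

If $G_{u,v}\ge-1$, then $X'_{u,v}\ge t_n(\sigma)-C\sigma$. By \eqref{eq:tail}, this has probability at most $\P(K_u+K_v>\sigma)+\e^{-c\sigma}\le\e^{-c'\sigma}$. Therefore $\tP(-1\le G\le c'\sigma/2)\to0$. Since $\tP(G<-1)\le1/\e$, we conclude that $g_n\ge c\sigma$.
\end{proof}

We can now define
\[
a_n:=\frac{\log n+\log\mu_n}{\bar R},\qquad b_n:=a_n+\frac{\log n+\log(g_n/2)}{\bar R},\qquad\xi_n:=m_{\mathbf 0}+\frac{\log\Xi_{\mathbf 0}}{\bar R}.
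\]
Lemma~\ref{lem:tilt} gives \eqref{eq:centre} and the tightness of $\xi_n$. Fix $y_1,y_2\in\R$, and put $t^F:=a_n+\xi_n+y_1/\bar R$ and $t^D:=b_n+y_2/\bar R$. To prove Theorem~\ref{thm:main}(a), it suffices to show that
\begin{equation}\label{eq:goal}
\P(F_n\le t^F,\ D_n\le t^D\mid\cF_{\mathbf 0})\overset{\P}{\longrightarrow}\exp(-\e^{-y_1}-\e^{-y_2}).
\end{equation}

\subsection{Reduction to traps}
Let $\eps:=\delta/5$ and $\theta:=\frac12\log g_n\to\infty$. Call $v$ a \emph{trap} if $\beta_v\ge(1-\eps)\log n$. Call a trap \emph{admissible} if also $\beta_v+\gamma_v\le\log n+\theta$.

\begin{lemma}[Traps are far apart]\label{lem:apart}
The expected number of sets of at most four traps that contain two distinct near vertices tends to zero.
\end{lemma}

\begin{proof}
Split the set into clusters by linking vertices within distance $\log n$. An edge between different clusters has rate at most $1/\log n$, so the probabilities for the clusters multiply up to a constant. A singleton cluster, summed over its position, contributes $n^\eps$, or $n^{\eps-\delta+o(1)}$ if it must be near another vertex. The local edges at two vertices have total rate at least $2\bar R-1\ge3\bar R/2$. So a larger cluster contributes at most $n^{1-3(1-\eps)/2+o(1)}$. The total is at most $n^{4\eps-\delta+o(1)}$.
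\end{proof}

For vertices $u,v$ that are far from each other and from $\mathbf 0$, define
\[
I_v:=\mathbf 1\{v\text{ is a trap},\ \wX_{\mathbf 0,v}>t^F\},\qquad I_{\{u,v\}}:=\mathbf 1\{u,v\text{ are admissible},\ \wX_{u,v}>t^D\}.
\]

\begin{lemma}[Late vertices are traps]\label{lem:reduce}
Whp, $F_n>t^F$ if and only if some $I_v=1$, and $D_n>t^D$ if and only if some $I_{\{u,v\}}=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:delay}, whp $\beta_v+\gamma_v\le\log n+\theta$ for all $v$. Whp all traps are far from each other and from $\mathbf 0$. By Lemma~\ref{lem:all}(c), whp
\[
X_{u,v}\le t_n(1)+\Theta_u+\Theta_v+o(\log n)\qquad\text{for all }u,v.
\]
Recall \eqref{eq:centre}, and that $\Theta_{\mathbf 0}$ is tight. For any fixed $\eps'>0$, it follows that whp each of $X_{\mathbf 0,v}>t^F$ and $X_{u,v}>t^D$ forces $\beta_v+\gamma_v\ge(1-\eps')\log n$. With $\lambda:=R'/R>1$, a Chernoff bound gives
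\[
\P\big(v\text{ is not a trap},\ \beta_v+\gamma_v\ge(1-\eps')\log n\big)\le Cn^{-\lambda(1-\eps')+(\lambda-1)(1-\eps)},
\]
which is $o(1/n)$ for small $\eps'$. As $\wX\ge X$, this proves both `only if' statements.

For the converse, let $t_+:=\tau+\tau/\log\tau$, which whp exceeds $t^F$ and $t^D$. The event $\{\wX_{u,v}>t\}$ is increasing in the weights, and $\mathcal E_{u,v}(t_+)$ is decreasing. By the Harris inequality and Lemma~\ref{lem:exc}, their intersection has probability at most $n^{-\delta}\P(\wX_{u,v}>t)$. For $\lambda\in(0,1)$, the inequalities of Markov and Jensen give
\[
\sum_v\P(\wX_{u,v}>t)\le n(1-\lambda)^{-2}\big(\mu_n\e^{-\bar Rt}\big)^\lambda.
\]
Take $\lambda=1-1/\log n$. The bound is $n^{-1+o(1)}$ at $t=t^D$. It is $n^{o(1)}$ at $t=a_n-\log\log n$, which whp is below $t^F$. So whp $\mathcal E(t_+)$ occurs for no pair whose indicator equals one, and the `if' statements follow.
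\end{proof}

\subsection{Poisson approximation}
We first compute the two means. By Lemma~\ref{lem:tilt}(b) and since $\sigma=o(\log n)$,
\begin{equation}\label{eq:trunc}
\tE\big[G\,\mathbf 1\{G>\tfrac\eps2\log n\}\big]\to0.
\end{equation}
Integrating over $\beta_v$ gives
\[
\E[I_v\mid\cF_{\mathbf 0}]=\frac1n\,\E\big[n^\eps\wedge(\e^{G_{\mathbf 0,v}-y_1}/\Xi_{\mathbf 0})\,\big|\,\cF_{\mathbf 0}\big].
\]
Without the minimum, these terms sum to $\e^{-y_1}$. So $\sum_v\E[I_v\mid\cF_{\mathbf 0}]\to\e^{-y_1}$ in probability, by \eqref{eq:trunc} and the tightness of $\log\Xi_{\mathbf 0}$.

The pair indicators are independent of $\cF_{\mathbf 0}$. Put
\[
x:=\log(g_n/2)+y_2,\qquad\Gamma:=G_{u,v}-x+2\theta-\gamma_u-\gamma_v.
\]
The event $\wX_{u,v}>t^D$ says that $s:=\beta_u+\beta_v-(2\log n+x-G_{u,v})$ is positive. For given $s$, the two upper bounds in the definition of admissibility confine $\beta_u$ to an interval of length $(\Gamma-s)_+$. If $G_{u,v}\le\frac\eps2\log n$, they also force $u$ and $v$ to be traps. Hence
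\[
\E[I_{\{u,v\}}\mid G_{u,v},\gamma_u,\gamma_v]\le\frac{\e^{G_{u,v}-x}}{n^2}\int_0^\infty\e^{-s}(\Gamma-s)_+\dd s=\frac{\e^{G_{u,v}-x}}{n^2}\big(\Gamma_++O(1)\big),
\]
with equality when $G_{u,v}\le\frac\eps2\log n$. By translation invariance, omitting the pairs with a vertex near $\mathbf 0$ changes the sum by a factor $1-o(1)$. So Lemma~\ref{lem:tilt} and \eqref{eq:trunc} yield
\[
\sum_{\{u,v\}}\E[I_{\{u,v\}}]=(\tfrac12+o(1))\,\e^{-x}\big(g_n+O(\log g_n)\big)\to\e^{-y_2}.
\]

Next, no single trap carries a positive share of this mean. Integrating over $\beta_v$ alone and using Lemma~\ref{lem:tilt}(a), for admissible $u$ we have
\begin{equation}\label{eq:share}
\sum_v\E[I_{\{u,v\}}\mid\cF_u]\le\frac{\e^{\beta_u-x}\,\Xi_u}{n}\le C\e^{\theta-x}=O(g_n^{-1/2}).
\end{equation}
For other $u$ the sum is zero.

We use the Chen--Stein theorem in the following form~\cite[Theorem 2]{AGG}. Suppose that each indicator $I_i$ in a finite family is independent of the collection of those outside a neighbourhood $\mathcal N_i\ni i$. Then the total variation distance between the family and independent Poisson variables with the same means is at most a universal constant times
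\[
\sum_i\sum_{j\in\mathcal N_i}\E[I_i]\E[I_j]+\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}\E[I_iI_j].
\]
We apply this conditionally on $\cF_{\mathbf 0}$, to both kinds of indicator at once. Each index is a set of one or two vertices, and two indices are neighbours if a vertex of one is equal or near to a vertex of the other.

The indices containing a given vertex have total mean $O(n^{\eps-1})$, so the first sum is at most $n^{\eps-\delta+o(1)}$. In the second sum, the terms that involve two distinct near vertices contribute $o(1)$ by Lemma~\ref{lem:apart}. In every other term, the indices share exactly one vertex $u$, at least one of them is a pair, and the two indicators are conditionally independent given $\cF_u$. These terms contribute $O(g_n^{-1/2})$ by \eqref{eq:share}. Together with Lemma~\ref{lem:reduce}, this proves \eqref{eq:goal}, and hence Theorem~\ref{thm:main}(a).\qed

\section{Diverging fluctuations above the transition}\label{sec:above}

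In this section $\alpha\ge\sqrt2\,d$, so that $\log n\le\sigma$. We locate the extremes, prove a regularity estimate for all balls simultaneously, and then construct a coupling that shifts the extremes.

\subsection{Location of the flooding time and diameter}\label{sec:loc}
By Lemma~\ref{lem:all}(c) and \eqref{eq:tn}, very likely $D_n\le t_n(\log n)+C\sigma$.

For the lower bound, let $t:=t_n(c_0\log n)$ and consider the vertices $v$ with $\|v\|\ge n^{1/d}/4$. The variable $\E[Q_{\mathbf 0,v}(t)\mid\cF_{\mathbf 0}]$ does not depend on $v$, and by \eqref{eq:L1} it is whp at most $2W(t)$. In that case, \eqref{eq:bridge} and Jensen's inequality give $\P(\wX_{\mathbf 0,v}>t\mid\cF_{\mathbf 0})\ge n^{-\delta/2}$, provided $c_0$ is small. Given $\cF_{\mathbf 0}$, each of these events is independent of all but $Cn^{1-\delta}$ others. By Chebyshev's inequality, whp at least $cn^{1-\delta/2}$ of them occur. By Lemma~\ref{lem:exc}, whp only $n^{1-\delta+o(1)}$ of the events $\mathcal E_{\mathbf 0,v}(t)$ occur. So whp
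\[
D_n\ge F_n>t_n(c_0\log n)\ge t_n(\log n)-C\sigma,
\]
which proves the first claim of Theorem~\ref{thm:main}(b).

Comparing this lower bound with Lemma~\ref{lem:all}(c) and \eqref{eq:tn}, we also find a constant $c_1>0$ such that whp the pairs attaining $F_n$ and $D_n$ are at distance at least $c_1n^{1/d}$.

\subsection{Regularity of all balls}
The extremal pair is not typical, so we need estimates that hold at every vertex.

\begin{lemma}[Uniform doubling]\label{lem:double}
Very likely, for all $v$, we have $N_v(s)\le C\tau^3M(s)$ for $s\le2\tau$, and $N_v(s+\sigma)\le CN_v(s)$ for $s\in[\tau/5,4\tau/5]$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:conc} at integer times. For the second, we first show that
\begin{equation}\label{eq:hlip}
h(A,t+2\sigma)\le C\big(h(A,t)+M(t)\big)\qquad\text{if }t\in[\tau/6,\tau]\text{ and }|A|=n^{o(1)}.
\end{equation}
Put $t':=t+2\sigma$ and use the radius $\ell_t$. The vertices $x$ within distance $3\ell_t$ of $A$, and those for which $\mathcal E_{a,x}(t')$ occurs for some $a\in A$, contribute $o(M(t))$ to $h(A,t')$. For $x$ at distance more than $3\ell_t$ from $A$, let
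\[
\iota_x(s):=\sum_y\|x-y\|^{-\alpha}\mathbf 1\big\{\min_{a\in A}X^{\ell_t}_{a,y}\le s\big\}.
\]
As in \eqref{eq:bridge}, given the local weights, a single bridge joins $A$ to $x$ by time $r$ with probability $\asymp1\wedge(\iota_x*N_x^{\ell_t}(r))$. Moreover, $N_x^{\ell_t}$ is independent of $\iota_x$. So Jensen's inequality and Proposition~\ref{prop:lag} give, respectively,
\begin{align*}
h(A,t')&\le C\sum_x\E\big[1\wedge(\iota_x*M(t'))\big]+o(M(t)),\\
h(A,t)&\ge c\sum_x\E\Big[1\wedge\int_{t'/4}^{3t'/4}\iota_x(s)M(t-C-s)\dd s\Big].
\end{align*}
On the range of the last integral, $M(t'-s)\le CM(t-C-s)$ by \eqref{eq:lip}. Since $\sum_x\E[\iota_x(s)]\le C|A|\ell_t^{d-\alpha}M(s)$, the other values of $s$ contribute $o(M(t))$ to the first line, by \eqref{eq:ends}. This proves \eqref{eq:hlip}.

Let $s_0:=\sigma(\log\tau)^2=o(\tau)$ and $A:=B_v(s_0)$. By the first claim, $|A|=n^{o(1)}$. For $s\asymp\tau$, \eqref{eq:lip} gives $M(s-s_0)\le\tau^{-3}M(s)$. We apply the Markov property at time $s_0$, and Lemma~\ref{lem:conc} with $x=(h(A,s-s_0)+M(s))/2$. Outside an event of probability $2\e^{-c\tau^2}$,
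\[
N_v(s)+M(s)\asymp h(A,s-s_0)+M(s).
\]
Use this at $s$ and $s+2\sigma$, for all $v$ and all integers $s\in[\tau/5-1,4\tau/5]$. With \eqref{eq:hlip} and \eqref{eq:lip}, we obtain $N_v(s+2\sigma)\le C(N_v(s)+M(s))$. Finally, $\Theta_v\le C\log n\le C\sigma$ implies $N_v(s)\ge M(s-\Theta_v)\ge cM(s)$. Monotonicity extends the bound to real $s$.
\end{proof}

Suppose that the conclusions of Lemmas~\ref{lem:all} and~\ref{lem:double} hold. We claim that every pair with $X_{u,v}\ge t_n(1)$ satisfies
\begin{equation}\label{eq:pivot}
\big|\{(x,z)\colon X_{u,x}+X_{z,v}\le X_{u,v}\}\big|\le Cn^{\alpha/d}\,\frac{\log n}{\sigma}.
\end{equation}
Indeed, let $t:=\lceil X_{u,v}\rceil-1\sim\tau$ and $t':=t+\sigma$. Each pair $(x,z)$ counted in \eqref{eq:pivot} contributes at least $\sigma-1$ to $N_u*N_v(t')$. In this convolution, we use the doubling bound on $[t'/4,3t'/4]$, and the first bound of Lemma~\ref{lem:double} with \eqref{eq:ends} elsewhere. This gives
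\[
N_u*N_v(t')\le CN_u*N_v(t)+n^{\alpha/d}\le Cn^{\alpha/d}(\zeta_{u,v}(t)+1),
\]
and \eqref{eq:pivot} follows from Lemma~\ref{lem:all}(b).

\subsection{Ageing the macroscopic edges}\label{sec:age}
Call an edge \emph{macroscopic} if its length is at least $c_1n^{1/d}/(2j_0)$. We let the weights evolve in an auxiliary time $r\ge0$. The weight of each macroscopic edge $xz$ increases at unit speed, and is reset to zero at rate $J_{xz}$, independently. All other weights are frozen. The exponential law is stationary for this dynamics, so at each time $r$ the weights have their original law.

Let $Y_n(r)$ be the flooding time or the diameter at time $r$, and let $(u,v)$ attain $Y_n(0)$. By Section~\ref{sec:loc}, whp $\|u-v\|\ge c_1n^{1/d}$ and $t_n(1)\le Y_n(0)\le3\tau/2$. By Lemma~\ref{lem:all}(a), every path from $u$ to $v$ without a macroscopic edge then has weight more than $2\tau$. This property involves only frozen weights, so it persists. Therefore, between resets, $X_{u,v}$ increases at speed at least one as long as it is below $2\tau$.

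Call a reset \emph{harmful} if it lowers $X_{u,v}$ at a moment when $X_{u,v}\ge t_n(1)$. The edge concerned must be counted in \eqref{eq:pivot}, and it has rate at most $Cn^{-\alpha/d}$. So harmful resets occur at rate at most $C(\log n)/\sigma$ while the conclusions of Lemmas~\ref{lem:all} and~\ref{lem:double} hold, and at rate at most $n^2$ otherwise.

Let $y:=\eps\sigma/\log n=\eps(\log n)^{\Delta-2}$. By stationarity, the expected number of harmful resets in $[0,y]$ is at most $C\eps+O(y/n)$. If there are none, then $X_{u,v}$ gains at least $y$. Thus
\[
\P\big(Y_n(y)\ge Y_n(0)+y\big)\ge1-C\eps-o(1).
\]
Since $Y_n(y)$ and $Y_n(0)$ have the same law, $\P(Y_n\ge t+y)\ge\P(Y_n\ge t)-C\eps-o(1)$, uniformly in $t$. This is \eqref{eq:anti}, and completes the proof of Theorem~\ref{thm:main}(b).\qed

\end{document}
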